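\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\def\bT{\breve{T}}
\def\TT{\mathbf{\breve{T}}}
\def\QQ{\mathbf{\breve{Q}}}
\def\bA{\mathbf{A}}
\def\bW{\mathbf{W}}
\def\bg{\mathbf{g}}
\def\bh{\mathbf{h}}
\def\bw{\mathbf{w}}
\def\be{\mathbf{e}}
\def\bE{\mathbf{E}}
\def\cH{\mathcal{H}}
\def\cY{\mathcal{Y}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\s{\sigma}

\begin{document}

\title{Quantity transforms and ambiguity function decay:\\ two short proofs}
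\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give short proofs of the main results of the wavelet localization theory of Levie and Sochen. The theory shows that canonical observables become multiplication operators under suitable \emph{quantity transforms}, and deduces that the variances of a window control the decay of its ambiguity function. We simplify both steps. First, we construct the quantity transforms by averaging one vector over the group, without appealing to the Stone--von Neumann--Mackey theorem. Second, we obtain the decay directly in the signal space, by evaluating one inner product in two ways. The two proofs are independent, and each treats all physical quantities at once. The resulting decay bounds are less than half of the original ones.
\end{abstract}

\section{Introduction}

Let $\pi$ be a square integrable representation of a group $G$ in a separable Hilbert space $\cH$ of signals. A window $f\in\cH$ determines the generalized wavelet transform
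\[V_f[s](g)=\ip{s}{\pi(g)f}.\]
Examples include the short time Fourier transform (STFT), the 1D wavelet transform and the Shearlet transform. A sparse signal $\sum_n c_n\pi(g_n)f$ is mapped to $\sum_n c_nV_f[f](g_n^{-1}g)$. The peaks at the points $g_n$ thus remain distinguishable to the extent that the \textbf{ambiguity function} $V_f[f]$ decays.

Levie and Sochen \cite{LS} attach to each coordinate of $G$ an observable that measures it, and define the uncertainty of $V_f$ through the variances of these observables. Their theory has two main results.

The \emph{structure theorem} \cite[Theorem 38]{LS} provides a unitary transform under which a given coordinate subgroup acts by translations and its observables act by multiplications. Its one parameter case is \cite[Theorem 21]{LS}. We prove these in Theorems \ref{thm:global} and \ref{thm:one}.

The \emph{localization theorem} \cite[Propositions 49 and 51]{LS} bounds $V_f[f]$ by the variances of $f$. It is the mathematical content of the claim that uncertainty minimizers are sparsifying windows. We prove it in a stronger form in Theorem \ref{thm:decay} and Corollaries \ref{cor:sa} and \ref{cor:un}. Two points in its printed statement need correction, as explained in Remarks \ref{rem:transpose} and \ref{rem:radius}.

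No result of \cite{LS} is used. Beyond basic integration and spectral theory, the first proof needs only the fact that a nonzero integrable function has a nonzero Fourier transform. The second needs only the Cauchy--Schwarz inequality.

\subsection{Motivation for new proofs}

In \cite{LS}, the observables are exponentiated to a representation of the dual group, a representation of a Heisenberg group is assembled, and the Stone--von Neumann--Mackey theorem \cite{vN,Mackey} is quoted. The difficulty then lies in the proof of that theorem, of which there are several. Von Neumann's proof builds a projection from a Gaussian. Prasad's easy proof \cite{Prasad} combines it with the Peter--Weyl theorem, by splitting the group into two factors. Bekka's quick proof \cite{Bekka} passes to infinite multiples of the representation, and uses an absorption principle, Plancherel's theorem, and the irreducibility of the Schr\"odinger representation. It is formulated for self-dual rings, which leaves out the integers and the circle.

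Closest to our argument are the treatments of the commutation relations and of the imprimitivity theorem by Rieffel \cite{R72,R74} and {\O}rsted \cite{Orsted}. The group averaged inner product $\int\ip{\pi(y)v}{v}dy$ comes from this line of work, where positive forms are used to build an auxiliary Hilbert space and an induced representation. We need the form on one vector only, and even its positivity comes out of the computation. The use of Fourier uniqueness to show that an average does not vanish goes back to von Neumann. Theorem \ref{thm:one} is a form of Mackey's theorem, and what we offer is the short route to it.

For the localization theorem, \cite{LS} moves the window to the quantity domain, integrates out the auxiliary variable, and applies Chebyshev's inequality. For unitary observables, the circle is also thickened to an annulus whose width tends to zero. Later work \cite{LAS,HOSL} studies the spread of $V_f[f]$ in phase space and the existence of minimizers. We replace the whole argument by an inequality that Fleming \cite{Fleming} proved for self-adjoint operators and applied to displaced quantum states (see also \cite{GO}). The inequality and its proof are his. Our observation is that the proof works for normal operators, and then contains all of the decay estimates of \cite{LS}.

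\subsection{Heuristic derivation of the proofs}

Consider translations $\pi(y)v(t)=v(t-y)$ in $L^2(\RR)$, with the time observable $\bT v(t)=tv(t)$. The average of all translates of $v$ is the constant function $\int v$. A constant is not in $L^2(\RR)$, but its product with a cutoff $\phi$ is, and
\[\int\phi(\bT)\pi(y)v\,dy=\Big(\int v\Big)\phi .\]
The left hand side makes sense in an abstract Hilbert space. We therefore expect it to embed $L^2(\RR)$ there, once $v$ is modulated so that ``$\int v$'' is nonzero.

For the decay, recall why eigenvectors $f,h$ of $\bT$ with different eigenvalues are orthogonal: in $\ip{\bT f}{h}$, the operator may act on either vector. A window with small variance is almost an eigenvector, and $\pi(g)$ moves its expected value. The same computation should make $f$ and $\pi(g)f$ almost orthogonal.

\subsection{Observables}

Inner products are linear in the first variable. An \textbf{observable} is a self-adjoint or unitary operator. A tuple $\TT=(\bT^1,\ldots,\bT^K)$ of observables is \textbf{commuting} if their spectral projections commute. It then has a joint spectral measure $P$, and each Borel function $\phi$ defines a normal operator $\phi(\TT)=\int\phi\,dP$. For unitary $U$ we have $U^*\phi(\TT)U=\phi(U^*\TT U)$.

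For a normal operator $B$ and a unit vector $f$ in its domain, the expected value and the variance are
\[e_f(B)=\ip{Bf}{f},\qquad \s_f(B)=\norm{(B-e_f(B))f}^2 .\]
We recall that $B$ and $B^*$ have the same domain, and that $\norm{(B-c)^*f}=\norm{(B-c)f}$ for $c\in\CC$.

\section{The canonical commutation relation}

\subsection{Definition of the setting}

A \textbf{physical quantity} is one of the groups $\RR$, $\ZZ$, $e^{i\RR}$, $e^{2\pi i\ZZ/n}$, with group law denoted by $\bullet$. The first two are measured by self-adjoint observables, with $x\bullet\bT=xI+\bT$. The last two are measured by unitary observables, with $x\bullet\bT=x\bT$. For tuples, $\bullet$ acts entrywise.

\begin{assumption}\label{ass:one}
$N$ is a finite direct product of physical quantities, $\pi$ is a strongly continuous unitary representation of $N$ in a separable Hilbert space $\cH\neq\{0\}$, and $\TT$ is a commuting tuple of observables with joint spectrum in $N$. They satisfy the \textbf{canonical commutation relation}
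\begin{equation}\label{eq:ccr}
\pi(x)^*\TT\pi(x)=x\bullet\TT,\qquad x\in N .
\end{equation}
\end{assumption}

Every canonical system of \cite[Definition 13]{LS} satisfies this assumption. In the rest of this section we write the group law of $N$ as addition, and integrate with respect to Haar measure. Applying a bounded Borel function $\phi$ to (\ref{eq:ccr}) gives the only form of the relation that we use,
\begin{equation}\label{eq:cov}
\pi(x)^*\phi(\TT)\pi(x)=\phi(x+\TT).
\end{equation}
On $L^2(N)$, and on $L^2(N\times\cY)$ for a measure space $\cY$, let $L(x)$ be the translation $F(t)\mapsto F(t-x)$ along $N$. Let $\QQ$ be the tuple of multiplications by the coordinates of $t\in N$.

\subsection{Solving the relation by averaging}

\begin{lemma}\label{lem:avg}
Under Assumption \ref{ass:one}, there is a linear isometry $J:L^2(N)\to\cH$ such that
\begin{equation}\label{eq:J}
\pi(x)J\phi=JL(x)\phi,\qquad \psi(\TT)J\phi=J(\psi\phi)
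\end{equation}
for all $\phi\in L^2(N)$, $x\in N$, and bounded Borel functions $\psi$.
\end{lemma}

\begin{proof}
Choose a compact set $C\subset N$ with $P(C)\neq0$, and a vector $v=P(C)v\neq0$. By (\ref{eq:cov}), $\pi(y)v$ is in the range of $P(y+C)$. Hence $a(y)=\ip{\pi(y)v}{v}$ is continuous and vanishes outside $C-C$. Since $a(0)>0$, some character $\chi$ of $N$ satisfies $\int\chi a\neq0$. By (\ref{eq:cov}), replacing $v$ by $\overline{\chi}(\TT)v$ replaces $a$ by $\chi a$. We may thus assume that
\[c=\int_N\ip{\pi(y)v}{v}dy\neq0 .\]

For bounded Borel $\phi$ with compact support, define
\[J_0\phi=\int_N\phi(\TT)\pi(y)v\,dy .\]
The integrand is continuous, and vanishes outside the compact set $\operatorname{supp}\phi-C$. The map $J_0$ satisfies (\ref{eq:J}). The second identity is immediate. The first follows from $\pi(x)\phi(\TT)=[L(x)\phi](\TT)\pi(x)$ and the invariance of $dy$. By (\ref{eq:cov}) and the substitution $y=z+u$,
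\begin{align*}
\norm{J_0\phi}^2&=\iint\ip{\abs{\phi}^2(\TT)\pi(y)v}{\pi(z)v}dy\,dz\\
&=\iint\ip{\abs{\phi}^2(z+\TT)\pi(u)v}{v}dz\,du\ =\ c\norm{\phi}^2 .
\end{align*}
Here Fubini's theorem applies, as the integrand is continuous with compact support. The last step is the identity $\int\abs{\phi(z+t)}^2dz=\norm{\phi}^2$, integrated in $t$ against the finite complex measure $\ip{P(\cdot)\pi(u)v}{v}$. It follows that $c>0$, and $c^{-1/2}J_0$ extends by continuity to the required isometry.
\end{proof}

It remains to fill $\cH$ with copies of $L^2(N)$.

\begin{theorem}\label{thm:one}
Under Assumption \ref{ass:one}, there are a countable set $\cY$, with counting measure, and a unitary operator $\Psi:\cH\to L^2(N\times\cY)$ such that
\[\pi(x)=\Psi^*L(x)\Psi,\qquad \TT=\Psi^*\QQ\Psi .\]
Conversely, let $\cY$ be any manifold with a Radon measure, and $\Psi:\cH\to L^2(N\times\cY)$ any unitary operator with $\pi(x)=\Psi^*L(x)\Psi$. Then $\Psi^*\QQ\Psi$ satisfies (\ref{eq:ccr}).
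\end{theorem}

\begin{proof}
By Zorn's lemma, there is a maximal family $\{J_j\}_{j\in\cY}$ of isometries satisfying (\ref{eq:J}) and having pairwise orthogonal ranges. It is countable since $\cH$ is separable. The operators $\pi(x)$ and $\psi(\TT)$ preserve each range, and form a set closed under adjoints. They therefore preserve the orthogonal complement of the ranges. If this complement were nonzero, Lemma \ref{lem:avg} applied in it would enlarge the family. Thus $\Psi^*F=\sum_jJ_jF(\cdot,j)$ is unitary. By (\ref{eq:J}), it carries $L(x)$ to $\pi(x)$, and the spectral measure of $\QQ$ to that of $\TT$.

For the converse, conjugate the identity $L(x)^*\QQ L(x)=x\bullet\QQ$ by $\Psi$.
\end{proof}

The operator $\Psi$ is the \textbf{quantity transform}, and a discrete $\cY$ is a manifold of dimension zero. For completeness, we show in the Appendix that $\pi$ determines the size of $\cY$.

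\section{The multi-canonical commutation relation}

\subsection{Semi-direct product wavelet transforms}

We recall the setting of \cite[Section 3]{LS}.

\begin{assumption}\label{ass:spwt}
$\pi$ is an irreducible square integrable representation of
\[G=(Z\times N_1)\rtimes\big(N_2\rtimes(\cdots\rtimes N_M)\big),\]
where $Z$ is the center of $G$, and each $N_m$ is a direct product of $K_m$ copies of a physical quantity $G_m$.
\end{assumption}

The center acts by scalars of modulus one, which affect neither $\abs{V_f[f]}$ nor conjugation by $\pi(g)$. We thus work in $G_z=G/Z$, identified with the set of elements $g=(\bg_1,\ldots,\bg_M)$, $\bg_m\in N_m$. With $\bh_m=(\bg_{m+1},\ldots,\bg_M)$, the product in $G_z$ is
\[[g\bullet g']_m=\bg_m\bullet\bA_m(\bh_m)\bg'_m ,\]
where $\bA_m(\bh_m)$ is an automorphism of $N_m$. It is given by a matrix $(a_{kl})$, which is real if $G_m=\RR$ and can be taken integer otherwise. In the multiplicative cases it acts by $[\bA\mathbf{t}]^k=\prod_l(t^l)^{a_{kl}}$.

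\begin{definition}
A \textbf{canonical multi-observable} is a sequence of commuting tuples $\TT_m=(\bT_m^1,\ldots,\bT_m^{K_m})$, $m=1,\ldots,M$, such that
\begin{equation}\label{eq:mccr}
\pi(g)^*\TT_m\pi(g)=\bg_m\bullet\bA_m(\bh_m)\TT_m,\qquad g\in G_z .
\end{equation}
The right hand side is defined by the functional calculus of $\TT_m$.
\end{definition}

\subsection{Existence of the quantity transforms}

The hypothesis of the next theorem is part of the definition of a multi-canonical system, so the theorem contains \cite[Theorem 38]{LS}.

\begin{theorem}\label{thm:global}
Under Assumption \ref{ass:spwt}, let $(\TT_m)_m$ be a canonical multi-observable such that each $\TT_m$ has joint spectrum in $N_m$. Then for each $m$ there are a countable set $\cY_m$ and a unitary operator $\Psi_m:\cH\to L^2(N_m\times\cY_m)$, with $\TT_m=\Psi_m^*\QQ\Psi_m$, such that $\rho_m(g)=\Psi_m\pi(g)\Psi_m^*$ satisfies
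\begin{equation}\label{eq:rho}
\rho_m|_{N_m}=L,\qquad \rho_m(g)^*\QQ\rho_m(g)=\bg_m\bullet\bA_m(\bh_m)\QQ,\quad g\in G_z .
\end{equation}
Conversely, for any manifolds $\cY_m$ with Radon measures and any unitary operators $\Psi_m$ satisfying (\ref{eq:rho}), the tuples $\Psi_m^*\QQ\Psi_m$ form a canonical multi-observable.
\end{theorem}

\begin{proof}
For $g\in N_m$, relation (\ref{eq:mccr}) is (\ref{eq:ccr}). Theorem \ref{thm:one} then gives $\Psi_m$ with $\rho_m|_{N_m}=L$ and $\TT_m=\Psi_m^*\QQ\Psi_m$. Conjugation by $\Psi_m$ turns (\ref{eq:mccr}) into the second identity of (\ref{eq:rho}). For the converse, conjugate that identity back.
\end{proof}

\subsection{Global uncertainties}\label{sec:global}

From now on, we fix a canonical multi-observable, and a window $f$ of norm one in the domain of the observables under discussion. Let $\be_f(\TT_m)$ be the vector of expected values. For a direction $\bw\in\CC^{K_m}$ write $\bw\cdot\mathbf{t}=\sum_kw^kt^k$, and let $\s_f^{\bw}(\TT_m)=\s_f(\bw\cdot\TT_m)$. For a positive semidefinite weight matrix $\bW=\sum_j\bw_j\bw_j^*$, let
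\[\s_f^{\bW}(\TT_m)=\sum_j\s_f^{\bw_j}(\TT_m),\qquad \abs{\mathbf{t}}_{\bW}^2=\sum_j\abs{\bw_j\cdot\mathbf{t}}^2 .\]
Expanding the squares shows that both depend only on $\bW$.

Write $\bA=\bA_m(\bh_m)$. By (\ref{eq:mccr}), $\pi(g)$ preserves the common domain of the entries of $\TT_m$. In the self-adjoint case, $\pi(g)^*(\bw\cdot\TT_m)\pi(g)=\bw\cdot\bg_m+(\bA^{\top}\bw)\cdot\TT_m$, so
\begin{equation}\label{eq:sa}
\be_{\pi(g)f}(\TT_m)=\bg_m+\bA\be_f(\TT_m),\qquad \s^{\bw}_{\pi(g)f}(\TT_m)=\s_f^{\bA^{\top}\bw}(\TT_m).
\end{equation}
In the unitary case, since $\abs{g_m^k}=1$,
\begin{equation}\label{eq:un}
e_{\pi(g)f}(\bT_m^k)=g_m^k\,e_f([\bA\TT_m]^k),\qquad \s_{\pi(g)f}(\bT_m^k)=\s_f([\bA\TT_m]^k).
\end{equation}

We recall how \cite[Proposition 43]{LS} passes from variances to an uncertainty of the transform. Suppose that $\bA_m=\mathbf{I}$ whenever $G_m\neq\RR$, and that the expected values of the unitary observables are nonzero. Define $\bE_f\in G_z$ by rounding each expected value to the nearest point of $G_m$, with ties broken downward or clockwise. Rounding commutes with the action of $G_m$, so (\ref{eq:sa}) and (\ref{eq:un}) give $\bE_{\pi(g)f}=g\bullet\bE_f$. Hence the \textbf{centered window} $f_0=\pi(\bE_f^{-1})f$ depends, up to a phase, only on the orbit of $f$, and $\bE_{f_0}$ is the unit element. The \textbf{global uncertainty}
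\[S(f)=\sum_m\s^{\bW_m}_{f_0}(\TT_m)\]
is therefore constant on orbits.

\section{Uncertainty as a bound on the ambiguity function}

This section does not use the quantity transforms.

\subsection{The overlap of two windows}

\begin{lemma}[Fleming's inequality, for normal operators]\label{lem:overlap}
Let $B$ be normal, let $f,h$ be unit vectors in its domain, and let $p=\abs{\ip{f}{h}}$. Then
\[\abs{e_h(B)-e_f(B)}\,p\ \leq\ \Big(\sqrt{\s_f(B)}+\sqrt{\s_h(B)}\Big)\sqrt{1-p^2}.\]
\end{lemma}

\begin{proof}
With $a=e_f(B)$ and $b=e_h(B)$,
\[(b-a)\ip{f}{h}=\ip{(B-a)f}{h}-\ip{f}{(B-b)^*h}.\]
The vector $(B-a)f$ has norm $\sqrt{\s_f(B)}$ and is orthogonal to $f$. The component of $h$ orthogonal to $f$ has norm $\sqrt{1-p^2}$. By Cauchy--Schwarz, the first term has modulus at most $\sqrt{\s_f(B)}\sqrt{1-p^2}$. The second is bounded in the same way, since $(B-b)^*h$ has norm $\sqrt{\s_h(B)}$ and is orthogonal to $h$.
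\end{proof}

\subsection{Decay of ambiguity functions}

\begin{theorem}\label{thm:decay}
Under Assumption \ref{ass:spwt}, fix an index $m$, a weight matrix $\bW$, and $g\in G_z$. Let
\[d=\abs{\be_{\pi(g)f}(\TT_m)-\be_f(\TT_m)}_{\bW},\qquad \tau=\sqrt{\s_f^{\bW}(\TT_m)}+\sqrt{\s_{\pi(g)f}^{\bW}(\TT_m)} .\]
If $d\neq0$, then
\[\abs{V_f[f](g)}\ \leq\ \frac{\tau}{\sqrt{\tau^2+d^2}}\ \leq\ \frac{\tau}{d}.\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:overlap} to $h=\pi(g)f$ and $B=\bw_j\cdot\TT_m$, and take the Euclidean norm over $j$. The triangle inequality gives $dp\leq\tau\sqrt{1-p^2}$, where $p=\abs{V_f[f](g)}$. Now solve for $p$.
\end{proof}

In \cite{LS} the estimates are written at points $g_m\bullet g'$, where $g_m\in N_m$ and the $m$-th coordinate of $g'$ is trivial. Such a point has $m$-th coordinate $\bg_m$ and last coordinates $\bh'_m$. Both cases below thus follow by substitution.

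\subsubsection{The self-adjoint case}

Taking $\bW=\bw\bw^*$ and using (\ref{eq:sa}) gives the following.

\begin{corollary}\label{cor:sa}
Let $G_m$ be $\RR$ or $\ZZ$, and let $\be_f(\TT_m)=\mathbf{0}$. For $\bw\in\CC^{K_m}$ and $g\in G_z$ with $\bw\cdot\bg_m\neq0$,
\[\abs{V_f[f](g)}\leq\frac{\sqrt{\s_f^{\bw}(\TT_m)}+\sqrt{\s_f^{\bA_m(\bh_m)^{\top}\bw}(\TT_m)}}{\abs{\bw\cdot\bg_m}} .\]
\end{corollary}

The bound of \cite[Proposition 49]{LS} is twice this expression, plus a nonnegative quadratic term. If $f$ is not centered, the same substitution applies, with $\bg_m+(\bA-\mathbf{I})\be_f(\TT_m)$ in place of $\bg_m$.

\begin{remark}\label{rem:transpose}
In \cite{LS} the direction is printed as $\bA\bw$, although the computation in the proof of Proposition 33 there yields $\bA^{\top}\bw$. The transpose cannot be dropped. In the Shearlet transform, let $\TT_1$ be position, let $\bw=(1,0)$, and let $g$ be the shear $\bA=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ followed by translation by $(-b,0)$. Take $f=u\otimes v$, with $u,v$ even Schwartz functions of norm one, and $\hat u=0$ near the origin. Then
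\[V_f[f](g)=\int\abs{v(t)}^2\ip{u}{u(\cdot-b(t-1))}dt .\]
This is close to $1/2$ if $b$ is large and $v$ is then concentrated near $\pm1$. But $\bA\bw=\bw$, so the bound without the transpose would be $O(1/b)$, uniformly in $v$.
\end{remark}

Theorem \ref{thm:decay} also bounds the ambiguity function by the global uncertainty itself.

\begin{corollary}
Under the conditions used to define $S(f)$ in Subsection \ref{sec:global}, let $G_m=\RR$ and $\bW_m=\mathbf{I}$. Then for $\bg_m\neq\mathbf{0}$,
\[\abs{V_{f_0}[f_0](g)}\leq\frac{1+\norm{\bA_m(\bh_m)}}{\abs{\bg_m}}\sqrt{S(f)} .\]
\end{corollary}

\begin{proof}
We have $\be_{f_0}(\TT_m)=\mathbf{0}$, so $d=\abs{\bg_m}$ in Theorem \ref{thm:decay}. Moreover, $\s^{\mathbf{I}}_{f_0}(\TT_m)\leq S(f)$, and by (\ref{eq:sa}),
\[\s^{\mathbf{I}}_{\pi(g)f_0}(\TT_m)=\sum_k\Big\|\sum_la_{kl}\bT_m^lf_0\Big\|^2\leq\norm{\bA}^2\s^{\mathbf{I}}_{f_0}(\TT_m).\qedhere\]
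\end{proof}

An uncertainty minimizer therefore minimizes the one factor of this bound that depends on the window.

\subsubsection{The unitary case}

Taking for $\bW$ the projection on the $k$-th axis and using (\ref{eq:un}) gives the following.

\begin{corollary}\label{cor:un}
Let $G_m$ be $e^{i\RR}$ or $e^{2\pi i\ZZ/n}$, let $g\in G_z$, and let $r_k=\frac12\abs{e_{\pi(g)f}(\bT_m^k)-e_f(\bT_m^k)}$. If $r_k\neq0$, then
\[\abs{V_f[f](g)}\leq\frac{\sqrt{\s_f(\bT_m^k)}+\sqrt{\s_f\big([\bA_m(\bh_m)\TT_m]^k\big)}}{2r_k}.\]
Taking $\bW=\mathbf{I}$ instead, the same bound holds with each variance summed over $k$, and with $r_k$ replaced by the Euclidean norm of $\mathbf{r}=(r_k)_k$.
\end{corollary}

The bound of \cite[Proposition 51]{LS} is again twice ours, plus a nonnegative quadratic term. We need no centering hypothesis on $f$.

\begin{remark}\label{rem:radius}
The denominator in \cite{LS} is printed as $\abs{\mathbf{r}}$. If $K_m>1$, it must be read as $r_k$, or else the variances must be summed, and Corollary \ref{cor:un} covers both readings. The variance of a single coordinate cannot be paired with the full Euclidean norm. Indeed, for the STFT on the two dimensional torus, take $f=u\otimes v$ and let $g$ translate the second variable. Neither $V_f[f](g)$ nor $\mathbf{r}$ depends on $u$, while the first variance can be arbitrarily small.
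\end{remark}

\subsection{Example: the 1D wavelet transform}

Let $\pi(g)f(t)=e^{-g_2/2}f\big(g_3e^{-g_2}(t-g_1)\big)$, with $g_1,g_2\in\RR$ and $g_3=\pm1$. The time observable $\bT_1$ is multiplication by $t$, and the scale observable $\bT_2$ is multiplication by $-\ln\abs{\omega}$ in frequency. Here $\bA_1=g_3e^{g_2}$ and $\bA_2=1$. For a window with mean time zero, Theorem \ref{thm:decay} gives
\[\abs{V_f[f](g)}\leq\min\left\{\frac{(1+e^{g_2})\sqrt{\s_f(\bT_1)}}{\abs{g_1}}\ ,\ \frac{2\sqrt{\s_f(\bT_2)}}{\abs{g_2}}\right\}.\]

\appendix

\section{Uniqueness of the multiplicity}

The following standard fact appears in \cite[Propositions 20 and 37]{LS}, where it is derived from direct integrals. It is not needed above.

\begin{proposition}
Let $\cY,\cY'$ be countable sets, and let $U:L^2(N\times\cY)\to L^2(N\times\cY')$ be a unitary operator that intertwines the translations along $N$. Then $\abs{\cY}=\abs{\cY'}$.
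\end{proposition}

\begin{proof}
Let a hat denote the Fourier transform along $N$, with values in $\ell^2(\cY)$ or $\ell^2(\cY')$. By Plancherel's theorem, $x\mapsto\ip{L(x)F}{F'}$ is the Fourier transform of the integrable function $\chi\mapsto\langle\hat F(\chi),\hat F'(\chi)\rangle$. The latter is thus unchanged, almost everywhere, when $U$ is applied to $F$ and $F'$.

Take $F_j=\phi\otimes\delta_j$ for $j\in\cY$, with $0\neq\phi\in L^2(N)$. There are countably many pairs of indices, so at almost every $\chi$ with $\hat\phi(\chi)\neq0$, the vectors $\widehat{UF_j}(\chi)\in\ell^2(\cY')$ are nonzero and pairwise orthogonal. Hence $\abs{\cY}\leq\abs{\cY'}$, and the reverse inequality follows by symmetry.
\end{proof}

\end{document}
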